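\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{para}[thm]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ML}{\operatorname{ML}}
\newcommand{\Nil}{\operatorname{Nil}}

\begin{document}

\title[The cylinder over the Koras-Russell cubic]{A short proof that the cylinder
over the Koras-Russell cubic has a trivial Makar-Limanov invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of Dubouloz's theorem that
$\ML(X\times\A^1)=\C$, where
$$X=\{x+x^2y+z^2+t^3=0\}\subset\A^4 .$$
The required locally nilpotent derivation is built by the same rule as the
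standard ones on $X$, with a linear vector field in place of a partial
derivative.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X\subset\A^4$ be the \emph{Koras-Russell cubic threefold}, the complex
hypersurface cut out by
\[
P=x+x^2y+z^2+t^3 .
\]
It is one of the smooth contractible threefolds that had to be told apart from
$\A^3$ in order to linearize $\C^*$-actions on that space \cite{KR97}.
Makar-Limanov \cite{ML96} did this by means of the algebra $\ML(V)$ of regular
functions on an affine variety $V$ that are killed by every \emph{locally
nilpotent} derivation of $\C[V]$, that is, by every $\C$-derivation $D$ such that
each function is killed by some power of $D$. Equivalently, these are the
functions fixed by every $\mathbb{G}_a$-action on $V$. He found that
$\ML(X)=\C[x]$, while $\ML(\A^3)=\C$. Dubouloz \cite{Dub09} showed that this
obstruction is lost on the cylinder.

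\begin{thm*}[Dubouloz]
$\ML(X\times\A^1)=\C$.
\end{thm*}

The whole difficulty is to find one locally nilpotent derivation on
$X\times\A^1$ that does not kill $x$. The original proof inverts $t$ and applies
Danielewski's fiber product trick \cite{Dan89} to two $\mathbb{G}_a$-bundles over
an algebraic space. Dubouloz, Moser-Jauslin and Poloni \cite[\S7]{DMJP10} made the
resulting isomorphism of cylinders explicit and transported a derivation through
it. Gaifullin and Petrov \cite{GP26} develop another method, which lifts
derivations from the kernel of an auxiliary one; it comes from an unpublished
proof of the Theorem that they learned from Ghosh and Gupta and that is apparently
due to Bhatwadekar. The closest work, and the simplest earlier proof that we know,
is Poloni's \cite{Pol26}. He introduces coordinates in which the derivation of
\cite{DMJP10} can be checked by hand. He then constructs a second one, also
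checked by direct computation, with which he proves the stronger result that
$X\times\A^1$ is flexible (see \cite{Bir26} for other exponents of $t$).

We use Poloni's coordinates and his form \eqref{eq:P} of the equation. What we
add is the observation that in these coordinates a \emph{linear} vector field
$\delta$, which moves $x$, can take the place of $\partial_y$ in the standard
derivation $x^2\partial_t-3t^2\partial_y$. No isomorphism of cylinders and no
lifting procedure is needed, and the computations of \cite{Pol26} are replaced by
the fact that $\delta$ preserves a quadratic form. Remark~\ref{rem:compare}
compares the two arguments in detail. The proof below relies on none of the
results just cited.

\section{A linear vector field proof that $\ML(X\times\A^1)=\C$}

We begin with the well-known derivations that kill $x$. They give one half of the
proof and the pattern for the other half.

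\subsection{The standard derivations}

\begin{para}\label{par:setup}
Let $R=\C[x,y,z,t,w]$, so that $B=R/(P)$ is the coordinate ring of
$X\times\A^1$. As a polynomial in $y$, $P$ has degree one and coprime
coefficients. So $B$ is a domain, and solving for $y$ gives
\[
B\subset B[x^{-1}]=\C[x^{\pm1},z,t,w].
\]
For a derivation $D$ of $R$, let $\Nil(D)$ be the set of elements killed by some
power of $D$. It is a subalgebra by the Leibniz rule, and it contains $f$ as soon
as it contains $D(f)$. If $\Nil(D)=R$ and $D(P)=0$, then $D$ induces a locally
nilpotent derivation of $B$.
\end{para}

\begin{para}\label{par:standard}
For any two derivations $D$ and $D'$ of $R$, the derivation
\begin{equation}\label{eq:rule}
D(P)\,D'-D'(P)\,D
\end{equation}
kills $P$. Taking $D=\partial_y$ and $D'=\partial_z$ or $\partial_t$ gives
\[
x^2\partial_z-2z\partial_y\qquad\text{and}\qquad x^2\partial_t-3t^2\partial_y .
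\]
These are triangular, hence locally nilpotent, and $\partial_w$ is a third locally
nilpotent derivation killing $P$. On $\C[x^{\pm1},z,t,w]$ the three act as
$x^2\partial_z$, $x^2\partial_t$ and $\partial_w$. Therefore
\begin{equation}\label{eq:incl}
\ML(X\times\A^1)\subset\C[x^{\pm1}].
\end{equation}
\end{para}

\subsection{Proof of the Theorem}

\begin{para}\label{par:coord}
Put $s=z-xw$ and $v=y+w^2$, so that $R=\C[x,v,s,t,w]$. Expanding
$z^2=(s+xw)^2$ gives
\begin{equation}\label{eq:P}
P=xu+s^2+t^3,\qquad\text{where}\quad u=1+xv+2sw .
\end{equation}
Taking partial derivatives in the coordinates $x,v,s,t,w$, let
\[
\delta=2s\,\partial_x-v\,\partial_w .
\]
Then $\delta(u)=2sv-2sv=0$, and so $\delta(P)=2su$. By \eqref{eq:rule}, the
derivation
\[
\Delta=2su\,\partial_t-3t^2\,\delta
\]
kills $P$.
\end{para}

\begin{para}\label{par:end}
Both $\partial_t$ and $\delta$ kill $s$, $v$ and $u$, so $\Delta$ does too. Its
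values on the remaining coordinates are
\[
\Delta(t)=2su,\qquad \Delta(x)=-6st^2,\qquad \Delta(w)=3vt^2 .
\]
Thus the algebra $\Nil(\Delta)$ contains $s,v,u$, then $t$, then $x$ and $w$.
Hence $\Delta$ induces a locally nilpotent derivation of $B$.

Now let $f\in\ML(X\times\A^1)$. By \eqref{eq:incl}, $f$ is a Laurent polynomial in
$x$. Extending $\Delta$ to a derivation of the domain
$B[x^{-1}]=\C[x^{\pm1},z,t,w]$, we get
\[
0=\Delta(f)=f'(x)\,\Delta(x)=-6(z-xw)\,t^2f'(x).
\]
So $f'=0$ and $f$ is constant. This proves the Theorem. \qed
\end{para}

\begin{rem}
Geometrically, the proof is short because it views $X\times\A^1$ as a family over
the $s$-line instead of the $t$-line. Where $s\neq0$, the function $u$ can replace
$w$ as a coordinate. So \eqref{eq:P} by itself identifies the open subset
$\{s\ne0\}$ of $X\times\A^1$ with
\[
\{xu+s^2+t^3=0,\ s\neq0\}\times\operatorname{Spec}\C[v],
\]
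the cylinder over a family of Danielewski surfaces in which $x$ and $u$ play
symmetric roles. In the coordinates $x,u,s,t,v$ one has
$\Delta=2s(u\partial_t-3t^2\partial_x)$. Obtaining a description of this kind for
the open subset $\{t\neq0\}$ is the main step in \cite{Dub09} and in
\cite[\S7]{DMJP10}.
\end{rem}

\begin{rem}\label{rem:compare}
In our notation, with the further auxiliary polynomials $c=sv-2uw$ and
$m=sv+2uw$, the two derivations of \cite{Pol26} that move $x$ are
\begin{align*}
D&=-2st^3\,\partial_x-uc\,\partial_v+ut^3\,\partial_s
   +\bigl(vt^3+\tfrac12u(u-1)\bigr)\partial_w,\\
E&=3mt^2\,\partial_x-3uvt^2\,\partial_s+uc\,\partial_t
   -\tfrac32v^2t^2\,\partial_w .
\end{align*}
Expanded in $x,v,s,t,w$, they have degree $5$, with $19$ and $17$ terms
respectively, whereas $\Delta$ has degree $3$ and $5$ terms. The verification for
$D$ is carried out modulo $P$ and uses the relation $sc+vt^3+u(u-1)=vP$. The one
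for $E$ computes $E(u)$, $E(c)$, $E(m)$ and $E(P)$ in turn. For $\Delta$, the only
cancellation to check is $\delta(u)=0$.

On the open subset $\{u\neq0\}$ of $X\times\A^1$, exchanging $s$ and $c$ in the
above relation turns $E$ into $\frac12\Delta$. So the gain comes from having the
coordinate $s$ as an invariant in place of the cubic polynomial $c$. On the other
hand $\Delta$, unlike $E$, vanishes along the plane $\{x=s=t=0\}$, so it cannot
replace $E$ in Poloni's proof of flexibility.
\end{rem}

\begin{rem}
The same proof applies to $P=x+x^2y+p(z)+q(t)$ for arbitrary nonconstant
polynomials $p$ and $q$. With $s=z-xw$, write $p(z)=p(s)+xp'(s)w+x^2r$, where
$r\in\C[x,s,w]$, and put $v=y+r$ and $u=1+xv+p'(s)w$. Then $P=xu+p(s)+q(t)$, and
one takes
\[
\delta=p'(s)\,\partial_x-v\,\partial_w,\qquad
\Delta=p'(s)u\,\partial_t-q'(t)\,\delta,
\]
for which $\Delta(x)=-p'(s)q'(t)\neq0$. For the Koras-Russell threefolds of this
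form, the conclusion is a case of \cite[Corollary~4]{Dub11}.
\end{rem}

\end{document}
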